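# Metric Dimension of Cartesian Powers via Mixed-Radix Time Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metric dimension of a graph is the least number of landmarks whose distances identify every vertex. Jiang and Polyanskii conjectured that the $n$th Cartesian power of any connected graph on $q$ vertices has metric dimension $(2+o(1))\,n\log q/\log n$, and they made an analogous conjecture for integer matrices. We disprove both conjectures and identify the quantity that replaces $q$. It is a lattice packing rate $\rho$ attached to the rows of the distance matrix. We prove the formula $(2+o(1))\,n\log\rho/\log n$ for the doubly resolving number of the powers of every graph. The same formula gives the metric dimension under a linear condition that holds for all vertex-transitive graphs and all partial cubes. Achievability follows from mixed-radix time sharing with digits in a finite abelian group, and the converse turns any resolving set into a lattice packing. The conjectured formula fails for the line graph of $K_7$. It is too small by more than ten percent for some graphs, and by any factor below two for some matrices.

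## I. Introduction

Locating a hidden vertex from its distances to a few landmarks is a basic non-adaptive search problem [1], [2]. In the $n$th Cartesian power $G^{\square n}$ of a graph $G$, every distance is a sum of $n$ terms, one for each coordinate. The coordinates thus behave like senders sharing a noiseless adder channel, and each landmark is one channel use. The metric dimension is the shortest blocklength at which every combination of messages can be decoded.

This quantity has order $n/\log n$. Its leading constant has been known only for graphs satisfying an arithmetic condition of Jiang and Polyanskii [3], who conjectured that the same value holds for every graph. In this paper we settle their conjecture in the negative and find the correct constant. We present our coding scheme from the viewpoint of the mixed-radix time sharing that Lu and Makur [4] developed for permutation adder channels.

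### A. Motivation and Related Literature

For $G=K_2$, the problem is essentially coin weighing with a spring scale. The lower bound of Erdős and Rényi [5] and the constructions of Lindström [6] and Cantor and Mills [7] give the value $(2+o(1))\,n/\log n$. These constructions are closely related to uniquely decodable codes for the many-user binary adder channel [8]. For $G=K_q$, the problem is static Mastermind, which Chvátal [9] solved up to a constant factor. Kabatiansky and Lebedev [10] found the constant for $q=3,4$. Other Cartesian products were studied in [11] and [12], and the latter paper introduced doubly resolving sets.

The strongest general bounds we know are those of [3]. Let $\mathbf M$ be the distance matrix of a connected graph $G$ on $q\ge2$ vertices. Consider the integer vectors $\mathbf w$ with zero sum for which $\mathbf{Mw}$ has distinct entries. Let $r(G)$ be the least length of an arithmetic progression containing the entries of some such $\mathbf{Mw}$. Then the metric dimension satisfies

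$$
(2-o(1))\frac{n\log q}{\log n}\;\le\;\beta(G^{\square n})\;\le\;(2+o(1))\frac{n\log r(G)}{\log n}. \tag{1}
$$

The bounds agree for complete graphs, paths, cycles, and complete bipartite graphs. A computer search in [3] found that the smallest graph with $r(G)>q$ is $K_6\setminus K_3$. Section 5 of [3] conjectures that the lower bound in (1) is always tight, in particular for $K_6\setminus K_3$. It also conjectures the corresponding statement for integer matrices. We know of no later progress on either conjecture.

In another line of work, Lu and Makur [4] determined the capacity region of an adder multiple-access channel followed by a random permutation. Their receiver recovers one scalar per codeword segment by linear inversion. Each scalar is shared among the senders as a mixed-radix numeral, and a sender's place value is set by the proportion of time for which it is active. We describe our scheme in the same terms.

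Positional numerals also have a long history in coin weighing [6], [13]. Our linear inversion is Lindström's Möbius method [14], in the form used in [3]. The new element of our scheme is that a sender's digit is an element of an arbitrary finite abelian group, spread over several numerals.

### B. Notation

Let $[n]=\{1,\dots,n\}$ and $\mathbb Z_Q=\mathbb Z/Q\mathbb Z$. Logarithms have base 2. Let $\mathbf 1$ be the all-ones vector and $\mathbf e_s$ the $s$th standard basis vector. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\mathrm F}$. For a subset $D$ of an abelian group, $D-D$ is its set of differences and $D^t$ is its $t$-fold Cartesian power. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

### C. Formal Model

Fix $\mathbf M\in\mathbb Z^{p\times q}$ with rows $\mathbf m_1,\dots,\mathbf m_p$, where $p\ge2$. As in [3], we assume that no two rows differ by a multiple of $\mathbf 1$. The distance matrix of a connected graph has this property.

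A *query* $s\in[q]^n$ made to a *secret* $x\in[p]^n$ returns $\sum_{i=1}^n M_{x_i,s_i}$. A list of queries is *resolving* if its answers determine $x$. It is *doubly resolving* if they determine $x$ even after a common unknown constant has been added to all of them. Let $\beta(\mathbf M,n)\le\psi(\mathbf M,n)$ be the least lengths of such lists. For a distance matrix, these are the metric dimension $\beta(G^{\square n})$ and the doubly resolving number $\psi(G^{\square n})$. The matrix conjecture of [3] states that $\beta(\mathbf M,n)=(2+o(1))\,n\log p/\log n$.

A *configuration* is a finite subset $D$ of a torsion-free abelian group with $0\in D$ and $|D|\ge2$. Let $L(D)$ be the lattice it generates. Let $N_t(D)$ be the least order of a finite abelian group $\Gamma$ admitting a homomorphism $L(D)^t\to\Gamma$ that is injective on $D^t$. Equivalently, $N_t(D)$ is the least index of a sublattice along which the translates of $D^t$ are disjoint. The *packing rate* of $D$ is

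$$
\rho(D)=\inf_{t\ge1}N_t(D)^{1/t}.
$$

This is a covering analogue of the linear Shannon capacity studied in [15]. The following bounds are proved in the Appendix.

**Lemma 1 (Elementary Bounds).** *We have $|D|\le\rho(D)\le|D-D|$. Moreover, if $A\subseteq L(D)$ and $A-A\subseteq D-D$, then $\rho(D)\ge|A|$.*

A matrix gives rise to two configurations of size $p$. The first is

$$
E_{\mathbf M}=\{\mathbf m_a-\mathbf m_1:a\in[p]\}\subset\mathbb Z^q .
$$

The second is its image $D_{\mathbf M}$ in $\mathbb Z^q/\mathbb Z\mathbf 1$. We call $\mathbf M$ *offset-free* if $L(E_{\mathbf M})$ contains no nonzero multiple of $\mathbf 1$. In that case the two configurations are isomorphic.

Vertex-transitive graphs, distance-regular graphs, and partial cubes (isometric subgraphs of hypercubes) all have offset-free distance matrices. This is shown in Lemma 8.

### D. Main Contributions

We first characterize the leading constant.

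- Theorem 1 replaces $r(G)$ in (1) by $\rho(D_{\mathbf M})$.
- Theorem 2 replaces $q$ in (1) by $\rho(E_{\mathbf M})$, and by $\rho(D_{\mathbf M})$ for doubly resolving sets.
- Theorem 3 combines them. It determines the asymptotics of $\psi$ for every matrix and of $\beta$ for every offset-free matrix.

We then show that neither bound in (1) is tight in general.

- Theorem 4 disproves the conjecture for graphs.
- Theorem 5 disproves the conjecture for matrices and finds the largest factor by which it can fail.
- Proposition 1 gives a graph whose constant is strictly below the upper bound in (1).

Two limitations should be noted. First, $\rho$ is a regularized quantity, and we evaluate it exactly only in examples. Second, when $\mathbf M$ is not offset-free, our bounds on $\beta$ need not meet. This is the case for $K_6\setminus K_3$. Proposition 2 rules out the conjectured value for its doubly resolving number, but its metric dimension constant remains open.

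### E. Outline

Section II states the results and explains the ideas behind them. Sections III and IV prove achievability and the converse. Section V treats the examples, and the Appendix contains auxiliary results.

## II. Main Results and Discussion

### A. Achievability Bound Using Time Sharing

Our first result converts any lattice packing into a doubly resolving list.

**Theorem 1 (Achievability).** *For every $\mathbf M$ and every fixed $t\ge1$,*

$$
\psi(\mathbf M,n)\le\left(2+O\!\left(\frac{\log\log n}{\log n}\right)\right)\frac{\log N_t(D_{\mathbf M})}{t}\cdot\frac{n}{\log n}.
$$

Reducing the progression in the definition of $r(G)$ modulo its length shows that $N_1(D_{\mathbf M})\le r(G)$. Hence Theorem 1 contains the upper bound in (1). The construction has three steps.

*Step 1: Residues as digits.* Suppose that three senders hold values $z_0,z_1,z_2\in\{0,1,5\}$. An ordinary numeral needs radix 6. However, the three values are distinct modulo 3, so $z_0+3z_1+9z_2$ already determines all three messages. The receiver reads $z_0$ from the residue, subtracts its full integer value, divides by 3, and repeats.

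*Step 2: Sharing several numerals.* The best group $\Gamma$ need not be cyclic, and it may act on $t$ coordinates jointly. We therefore let one sender hold $t$ coordinates, and we use one segment of queries for each cyclic factor of $\Gamma$. Successive senders rotate through the factors, so all segments are filled at the same rate. Table I shows the pattern.

**Table I.** Contributions to the two numerals when $\Gamma=\mathbb Z_2\oplus\mathbb Z_3$. The integer-valued maps $\phi_0$ and $\phi_1$ are read modulo 2 and 3, respectively.

| | sender 0 | sender 1 | sender 2 | sender 3 |
|---|---|---|---|---|
| segment 0 | $\phi_0$ | $2\phi_1$ | $6\phi_0$ | $12\phi_1$ |
| segment 1 | $\phi_1$ | $3\phi_0$ | $6\phi_1$ | $18\phi_0$ |

*Step 3: Place values by time sharing.* A single query cannot multiply a coordinate by a large place value. Instead, we control how often each query letter is used at that coordinate. Möbius inversion extracts $2^\nu$ numerals from a segment of $2^\nu$ queries, and these numerals have room for about $\nu/2$ bits on average.

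### B. Converse Bounds

Our second result shows that lattice packings are also necessary.

**Theorem 2 (Converse).** *For every $\mathbf M$,*

$$
\beta(\mathbf M,n)\ge\left(2-O\!\left(\frac{\log\log n}{\log n}\right)\right)\frac{n\log\rho(E_{\mathbf M})}{\log n}.
$$

*The same bound holds for $\psi(\mathbf M,n)$ with $\rho(D_{\mathbf M})$ in place of $\rho(E_{\mathbf M})$.*

The argument of [5] counts the answers to *typical* secrets, each of which has about $\sqrt n$ likely values. That count cannot see $\rho$, because a packing must separate *every* pair of secrets.

We instead bound the image of the entire difference set by the volume of an ellipsoid, in the spirit of Siegel's lemma [16]. Up to logarithmic factors, this still gives $\sqrt n$ values per query. Hashing the image modulo a prime then produces a packing.

### C. Asymptotic Metric Dimension

Taking the infimum over $t$ in Theorem 1 and applying Theorem 2 gives our principal result.

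**Theorem 3 (Leading Constant).** *For every $\mathbf M$,*

$$
\psi(\mathbf M,n)=(2+o(1))\frac{n\log\rho(D_{\mathbf M})}{\log n}.
$$

*If $\mathbf M$ is offset-free, then the same formula holds for $\beta(\mathbf M,n)$.*

For an offset-free matrix, the conjectured formula is therefore correct exactly when $\rho(D_{\mathbf M})=p$. This can happen without the arithmetic condition of [3].

**Proposition 1 (Schläfli Graph).** *The Schläfli graph $G$ has 27 vertices and $r(G)>27$. Nevertheless, $\beta(G^{\square n})=(2+o(1))\,n\log27/\log n$.*

### D. Counterexamples

**Theorem 4 (Graphs).**

1. *Let $J$ be the line graph of $K_7$, which has 21 vertices. Then $\lim_{n\to\infty}\beta(J^{\square n})\log n/n$ exists and is strictly greater than $2\log21$.*
2. *There is a connected graph $G$ on $q\ge2$ vertices with $\liminf_{n\to\infty}\beta(G^{\square n})\log n/n>2.2\log q$.*

The two parts use different obstructions. The first is Fourier-analytic. The second comes from a small subset of a hypercube that contains all the differences of a much larger subset.

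**Theorem 5 (Matrices).** *For every integer $s\ge2$, there is a matrix with $p=2s-1$ rows and two columns for which*

$$
\beta(\mathbf M,n)=(2+o(1))\frac{n\log (s^2)}{\log n}.
$$

*For every matrix with $p$ rows, $\beta(\mathbf M,n)\le(2+o(1))\,n\log(p^2)/\log n$.*

Thus the conjectured constant 2 can be replaced, uniformly over matrices, by 4 and by nothing smaller.

**Proposition 2 (The Smallest Exceptional Graph).** *For $G=K_6\setminus K_3$, we have $\lim_{n\to\infty}\psi(G^{\square n})\log n/n>2\log6$.*

The construction in [3] and the one below are both doubly resolving. Hence no refinement that keeps this property can attain the conjectured value for $K_6\setminus K_3$.

## III. Proof of Achievability Using Time Sharing

In this section we prove Theorem 1. The argument uses Lemma 2, which is proved at the end of the section.

*Proof of Theorem 1.* Write $L=L(D_{\mathbf M})$ and $N=N_t(D_{\mathbf M})\ge2$. Choose a homomorphism

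$$
L^t\to\bigoplus_{c\in\mathbb Z_g}\mathbb Z_{Q_c},\qquad\prod_{c\in\mathbb Z_g}Q_c=N,
$$

that is injective on $D_{\mathbf M}^t$. Since $L^t$ is free, component $c$ is the reduction modulo $Q_c$ of a homomorphism $\phi_c:L^t\to\mathbb Z$. For $x\in[p]^t$, let $\phi_c(x)$ denote the value of $\phi_c$ at the corresponding point of $D_{\mathbf M}^t$. The residues $\phi_c(x)\bmod Q_c$, for $c\in\mathbb Z_g$, determine $x$.

Every homomorphism $L\to\mathbb Z$ extends to a linear functional on $\mathbb Q^q/\mathbb Q\mathbf 1$, that is, to a rational vector with zero sum. Clearing denominators gives an integer $\kappa\ge1$ and zero-sum vectors $\mathbf w_{c,j}\in\mathbb Z^q$ such that

$$
\sum_{j=1}^t\langle\mathbf w_{c,j},\mathbf m_{x_j}-\mathbf m_1\rangle=\kappa\,\phi_c(x)\qquad\text{for all }x\in[p]^t. \tag{2}
$$

Let $W\ge2$ be an upper bound on the $\ell^1$-norms of these vectors.

**Senders.** Fix a large integer $\nu$. For $V\subseteq[\nu]$, let

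$$
K_V=g\cdot\max\left\{0,\left\lfloor\frac{|V|-\log W}{\log N}\right\rfloor\right\}.
$$

Note that $K_\emptyset=0$. There is one sender for each pair $(V,b)$ with $0\le b<K_V$. It holds $t$ coordinates of the secret, denoted $x^{V,b}\in[p]^t$. Since the average of $|V|$ is $\nu/2$, the total number of coordinates is

$$
n_\nu=t\sum_{V\subseteq[\nu]}K_V\;\ge\;tg\,2^\nu\left(\frac{\nu/2-\log W}{\log N}-1\right). \tag{3}
$$

**Queries.** Define the place values

$$
\Pi_{c,b}=Q_cQ_{c+1}\cdots Q_{c+b-1},\qquad\Pi_{c,0}=1,
$$

where the subscripts of $Q$ are taken modulo $g$. Any $g$ consecutive radices have product $N$. Hence, for $b<K_V$,

$$
\Pi_{c,b}\le N^{K_V/g}\le 2^{|V|}/W .
$$

By Lemma 2, there are maps $\sigma^{V,b}_{c,j}$ from the subsets of $V$ to $[q]$ such that

$$
\sum_{T\subseteq V}(-1)^{|T|}\,\mathbf e_{\sigma^{V,b}_{c,j}(T)}=\Pi_{c,b}\,\mathbf w_{c+b,j}. \tag{4}
$$

We make $g2^\nu$ queries, indexed by a segment $c\in\mathbb Z_g$ and a set $T\subseteq[\nu]$. Query $(c,T)$ places the letter $\sigma^{V,b}_{c,j}(T\cap V)$ in the $j$th coordinate of sender $(V,b)$.

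**Decoder.** Let $y_{c,T}$ be the answer to query $(c,T)$, plus an unknown constant common to all queries. We process the sets $V$ with $K_V>0$ in decreasing order of size. Suppose that all senders $(V',b)$ with $|V'|>|V|$ have been decoded.

*Step 1: Extracting the numerals.* For each $c$, form

$$
Y_{c,V}=\sum_{T\subseteq V}(-1)^{|T|}y_{c,T}.
$$

The unknown constant cancels because $V\neq\emptyset$. The contribution of a sender $(V',b)$ falls into one of three cases.

- If $V\not\subseteq V'$, choose $i\in V\setminus V'$. Toggling $i$ in $T$ changes the sign and leaves the sender's letters unchanged. Its contribution is therefore zero.
- If $V\subsetneq V'$, the sender has already been decoded, so its contribution is known.
- If $V'=V$, its contribution is

$$
\begin{aligned}
\sum_{j=1}^t\sum_{T\subseteq V}(-1)^{|T|}\big\langle\mathbf e_{\sigma^{V,b}_{c,j}(T)},\mathbf m_{x^{V,b}_j}\big\rangle
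&\overset{(a)}{=}\Pi_{c,b}\sum_{j=1}^t\big\langle\mathbf w_{c+b,j},\mathbf m_{x^{V,b}_j}\big\rangle\\
&\overset{(b)}{=}\Pi_{c,b}\Big(\kappa\,\phi_{c+b}(x^{V,b})+\sum_{j=1}^t\langle\mathbf w_{c+b,j},\mathbf m_1\rangle\Big),
\end{aligned}
$$

where (a) uses (4) and (b) uses (2).

After subtracting the known terms and dividing by $\kappa$, the decoder obtains

$$
\Phi_c=\sum_{b=0}^{K_V-1}\Pi_{c,b}\,\phi_{c+b}(x^{V,b})\qquad\text{for every }c\in\mathbb Z_g. \tag{5}
$$

*Step 2: Reading the digits.* Suppose that $x^{V,0},\dots,x^{V,b-1}$ are known. Subtract their terms from (5) and divide by $\Pi_{c,b}$. For $b'>b$, the ratio $\Pi_{c,b'}/\Pi_{c,b}$ is a multiple of $Q_{c+b}$. Reducing modulo $Q_{c+b}$ therefore yields

$$
\phi_{c+b}(x^{V,b})\bmod Q_{c+b}.
$$

As $c$ ranges over $\mathbb Z_g$, so does $c+b$. These residues determine $x^{V,b}$. By induction, every sender is decoded, and the list is doubly resolving for $n_\nu$ coordinates.

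**Number of queries.** Deleting coordinates from a doubly resolving list leaves a doubly resolving list, so the scheme also handles fewer than $n_\nu$ coordinates. Take $\nu=\lfloor\log n-2\log\log n\rfloor$, and split the $n$ coordinates into $\lceil n/n_\nu\rceil$ groups of size at most $n_\nu$.

Run the scheme on each group in turn, using the letter 1 on all other coordinates. Those coordinates add a common unknown constant to the group's answers, which the decoder tolerates. By (3),

$$
\psi(\mathbf M,n)\le\left(\frac n{n_\nu}+1\right)g2^\nu\le\frac{2n\log N}{t\,(\nu-2\log W-2\log N)}+\frac{gn}{(\log n)^2}.
$$

This is the claimed bound. ∎

The following lemma realizes a prescribed functional by time sharing among query letters. It is the assignment used in [3].

**Lemma 2 (Time Sharing).** *Let $V$ be a nonempty finite set. Let $\mathbf w\in\mathbb Z^q$ have zero sum and $\ell^1$-norm at most $2^{|V|}$. Then some map $\sigma$ from the subsets of $V$ to $[q]$ satisfies $\sum_{T\subseteq V}(-1)^{|T|}\mathbf e_{\sigma(T)}=\mathbf w$.*

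*Proof.* The positive and negative entries of $\mathbf w$ have the same total magnitude, which is at most $2^{|V|-1}$. If $w_s>0$, assign letter $s$ to $w_s$ subsets of even size. If $w_s<0$, assign it to $|w_s|$ subsets of odd size. Equally many even and odd subsets remain, and we assign letter 1 to all of them. ∎

## IV. Converse Proof

In this section we prove Theorem 2. Lemmas 3 and 4 are proved after the main argument.

*Proof of Theorem 2.* *Step 1: Reduction to a linear map.* Let $s^{(1)},\dots,s^{(m)}$ be a resolving list, and put $D=E_{\mathbf M}$. Define a homomorphism $F:L(D)^n\to\mathbb Z^m$ by

$$
F(\mathbf z_1,\dots,\mathbf z_n)_j=\sum_{i=1}^n[\mathbf z_i]_{s^{(j)}_i}.
$$

On $D^n$, this map agrees with the vector of answers up to a known translation. Hence $F$ is injective on $D^n$.

For a doubly resolving list, put $D=D_{\mathbf M}$ and use

$$
F(\mathbf z_1,\dots,\mathbf z_n)_j=\sum_{i=1}^n\Big([\mathbf z_i]_{s^{(j)}_i}-[\mathbf z_i]_{s^{(1)}_i}\Big).
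$$

This map is well defined modulo $\mathbf 1$ and is again injective on $D^n$.

In both cases, each component of $F$ is a sum of $n$ functionals drawn from a finite family depending only on $\mathbf M$. Fix a basis of $L(D)$. Let $c\ge1$ bound the Euclidean norms of these functionals and of all elements of $D-D$. We may assume that $m\le n$, since otherwise the bound is immediate.

*Step 2: Counting the image of the difference set.* Let $B=(D-D)^n$. Every $\mathbf z\in B$ has $\|\mathbf z\|^2\le c^2n$, and $\|F\|_{\mathrm F}^2\le c^2mn$. Lemma 3 gives

$$
|F(B)|\le\left(4\pi e\Big(\frac{c^4n^2}{m}+\frac14\Big)\right)^{m/2}\le\left(\frac{Cn^2}{m}\right)^{m/2},\qquad C=8\pi ec^4 .
$$

By the Cauchy–Schwarz inequality, all entries of the vectors in $F(B)$ have magnitude at most $c^2n$.

*Step 3: Constructing a packing.* Lemma 4 supplies a prime $P\le2\max\{|F(B)|,c^2n\}$ and a homomorphism $\lambda:\mathbb Z^m\to\mathbb Z_P$ that is nonzero on $F(B)\setminus\{0\}$. Since $F$ is injective on $D^n$, so is $\lambda\circ F$. Therefore,

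$$
\rho(D)^n\le N_n(D)\le2\max\left\{(Cn^2/m)^{m/2},\;c^2n\right\}.
$$

Since $\rho(D)\ge2$, the maximum is attained by the first term for all large $n$. Thus

$$
n\log\rho(D)-1\le\frac m2\log\frac{Cn^2}{m}. \tag{6}
$$

Bounding the logarithm by $3\log n$ shows that $m\ge n/(2\log n)$ for large $n$. Consequently, the logarithm in (6) is at most $\log n+\log\log n+O(1)$. Substituting this into (6) proves the theorem. ∎

**Lemma 3 (Image of a Ball).** *Let $F$ be an integer matrix with $m$ rows. Let $B$ be a set of integer vectors of norm at most $R$. Then*

$$
|F(B)|\le\left(4\pi e\Big(\frac{R^2\|F\|_{\mathrm F}^2}{m^2}+\frac14\Big)\right)^{m/2}.
$$

*Proof.* The open unit cubes centered at the points of $F(B)$ are disjoint. Every point $\mathbf y$ in their union satisfies, for all $\boldsymbol\theta\in\mathbb R^m$,

$$
\langle\mathbf y,\boldsymbol\theta\rangle\le R\|F^{\mathrm T}\boldsymbol\theta\|+\tfrac{\sqrt m}{2}\|\boldsymbol\theta\|\le\sqrt{\boldsymbol\theta^{\mathrm T}\mathbf Q\boldsymbol\theta},\qquad\mathbf Q=2\Big(R^2FF^{\mathrm T}+\tfrac m4\mathbf I\Big).
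$$

Hence the union lies in the image of the unit ball under $\mathbf Q^{1/2}$. The unit ball has volume at most $(2\pi e/m)^{m/2}$. By the AM–GM inequality, $\det\mathbf Q\le(\operatorname{tr}\mathbf Q/m)^m$. Comparing volumes proves the lemma. ∎

**Lemma 4 (Hashing).** *Let $Z\subset\mathbb Z^m$ be finite and nonempty, with all entries of magnitude at most $H$. There are a prime $P\le2\max\{|Z|,H\}$ and a homomorphism $\mathbb Z^m\to\mathbb Z_P$ that is nonzero on $Z\setminus\{0\}$.*

*Proof.* By Bertrand's postulate, we may choose such a prime with $P>\max\{|Z|,H\}$. Every nonzero element of $Z$ remains nonzero modulo $P$. A uniformly random homomorphism annihilates it with probability $1/P$. The union bound completes the proof. ∎

## V. Analysis of the Examples

In this section we prove the remaining results. We use Lemmas 5–7, which are proved at the end of the section.

For a configuration $D$ and a character $\chi$ of $L(D)$, write $\widehat D(\chi)=\sum_{v\in D}\chi(v)$. The trivial character is denoted by $1$.

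*Proof of Theorem 4, part 1.* The vertices of $J$ are the vectors $u\in\{0,1\}^7$ of weight two, and $d(u,v)=2-\langle u,v\rangle$. These vectors span $\mathbb Q^7$. Hence the difference of rows $u$ and $u'$ is an injective linear function of $u-u'$.

We may therefore identify $E=E_{\mathbf M}$ with a translate of $\{\mathbf e_i+\mathbf e_j:i<j\}$, and $L(E)$ with the zero-sum sublattice of $\mathbb Z^7$. A character of this lattice is given by unit complex numbers $\chi_1,\dots,\chi_7$, up to a common phase. In these terms,

$$
|\widehat E(\chi)|=\Big|\sum_{i<j}\chi_i\chi_j\Big|.
$$

By Lemma 6 and compactness, there is a number $a<4.9$ such that $|\sum_i\chi_i|^2<a$ whenever $\widehat E(\chi)=0$. Define

$$
\eta(\chi)=a-\Big|\sum_{i=1}^7\chi_i\Big|^2 .
$$

The frequencies $\mathbf e_i-\mathbf e_j$ of $\eta$ lie in $E-E$. Its constant term is $a-7$, and $\eta(1)=a-49$. The inequality $a-49>21(a-7)$ is equivalent to $a<4.9$. Hence Lemma 5 gives $\rho(E)>21$. Since $J$ is vertex-transitive, Theorem 3 applies. ∎

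*Proof of Theorem 4, part 2.* Let $h$ be large, and let $U\subseteq\{0,1\}^{3h}$ be the set from Lemma 7. Let $A\subseteq\{0,1\}^{3h}$ consist of the vectors of weight $h$. Then $A-A\subseteq U-U$.

*Step 1: Constructing the graph.* Regard a vertex of the hypercube $\{0,1\}^{3ht}$ as $t$ blocks of length $3h$. Let $G$ be the subgraph induced by the vertices having at most one block outside $U$. Its number of vertices satisfies

$$
q\le t\,2^{3h}|U|^{t-1}. \tag{7}
$$

Let $v$ be any vertex of $G$, and let $u\in U^t$. We can walk from $v$ to $u$ by correcting the exceptional block of $v$ first, if there is one, and then the other blocks one at a time. This walk stays in $G$. Hence $G$ is connected, and $d(u,v)$ is the Hamming distance.

*Step 2: Bounding the packing rate.* For $u,u'\in U^t$, the difference of their rows in the distance matrix is $\Theta(u-u')$, where $\Theta$ is the linear map

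$$
\Theta(\zeta)=\Big(\sum_j(1-2v_j)\zeta_j\Big)_{v\in V(G)}.
$$

For distinct $a,a'\in A^t$, we have $a-a'=u-u'$ for some distinct $u,u'\in U^t$. Therefore, $\Theta(a-a')$ is a nonzero element of $E_{\mathbf M}-E_{\mathbf M}$. Fix $a_0\in A^t$ and apply Lemma 1 to the set $\{\Theta(a-a_0):a\in A^t\}$. This gives $\rho(E_{\mathbf M})\ge|A|^t$.

*Step 3: Choosing the parameters.* We have $|A|=\binom{3h}{h}\ge(27/4)^h/(3h+1)$. Together with (7) and Lemma 7, this yields

$$
\liminf_{h\to\infty}\;\liminf_{t\to\infty}\;\frac{\log\rho(E_{\mathbf M})}{\log q}\ge\frac{\log(27/4)}{5/2}>1.1 .
$$

Fix $h$ and then $t$ sufficiently large, and apply Theorem 2. ∎

*Proof of Theorem 5.* Let $\mathbf M$ have the rows $(0,x)$, where $x$ ranges over

$$
D=\{0,1,\dots,s-1\}\cup\{2s-1,3s-1,\dots,s^2-1\}.
$$

This matrix is offset-free, its configuration is isomorphic to $D$, and $|D|=2s-1$.

The differences $(js-1)-i$, with $1\le j\le s$ and $0\le i<s$, cover $A=\{0,\dots,s^2-1\}$. Hence $A-A\subseteq D-D$, and Lemma 1 gives $\rho(D)\ge s^2$. Reduction modulo $s^2$ is injective on $D$, so $\rho(D)=s^2$. The first claim now follows from Theorem 3.

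The second claim follows from Theorem 3, the inequality $\beta\le\psi$, and the bound $\rho(D_{\mathbf M})\le|D_{\mathbf M}-D_{\mathbf M}|\le p^2$. ∎

*Proof of Proposition 1.* We use three standard facts [17], [18].

- The vertices of the Schläfli graph are the 27 shortest vectors in a nontrivial coset of $E_6$ in its dual lattice, and $d(u,v)=\frac12\|u-v\|^2\le2$.
- These vectors form a spherical 4-design in $\mathbb R^6$.
- The lattice $E_6$ has minimum squared norm 2 and is a module of rank three over the Eisenstein integers.

Since $d(u,v)=\frac43-\langle u,v\rangle$, the configuration $E_{\mathbf M}$ is isomorphic to a translate of these 27 vectors lying in $E_6$. Its differences have squared norm at most 4. The sublattice $\sqrt{-3}\,E_6$ has index 27 and minimum squared norm 6. Thus $\rho(E_{\mathbf M})=27$, and Theorem 3 applies by vertex-transitivity.

If $\mathbf w$ has zero sum, then the entries of $\mathbf{Mw}$ are $\langle u,\xi\rangle$ for some $\xi\in\mathbb R^6$. When $\xi\ne0$, the design property shows that they have mean zero and kurtosis $\frac{3/(6\cdot8)}{(1/6)^2}=\frac94$. A nonconstant arithmetic progression has kurtosis below $\frac95$. Hence $r(G)>27$. ∎

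*Proof of Proposition 2.* Let vertices $1,2,3$ be the pairwise nonadjacent ones. Direct computation gives

$$
\mathbf m_1+\mathbf m_2+\mathbf m_3-\mathbf m_4-\mathbf m_5-\mathbf m_6=\mathbf 1 .
$$

Consequently, the values $\chi_1,\dots,\chi_6$ of a character on $D=D_{\mathbf M}$ satisfy $\chi_1\chi_2\chi_3=\chi_4\chi_5\chi_6$. Put

$$
S=\chi_1+\chi_2+\chi_3,\qquad S'=\chi_4+\chi_5+\chi_6,\qquad\eta=6-|S-S'|^2 .
$$

The frequencies of $\eta$ lie in $D-D$, its constant term is 0, and $\eta(1)=6$.

Multiplying all $\chi_i$ by a common phase changes neither $\eta$ nor $|\widehat D|$. We may therefore assume that both products equal 1. Then $\chi_1,\chi_2,\chi_3$ are the roots of $z^3-Sz^2+\bar Sz-1$, whose discriminant gives

$$
|S|^4+18|S|^2-8\operatorname{Re}(S^3)-27=-\prod_{1\le i<j\le3}|\chi_i-\chi_j|^2\le0 .
$$

The same inequality holds for $S'$.

If $\widehat D(\chi)=0$, then $S'=-S$. Adding the two inequalities gives $|S|^4+18|S|^2\le27$, so $|S|^2<3/2$. Hence $\eta=6-4|S|^2>0$ at every such character. Lemma 5 yields $\rho(D)>6$, and Theorem 3 completes the proof. ∎

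We now prove the three lemmas. The first is a perturbative form of the positive-definite function method of Delsarte [19] and Lovász [20].

**Lemma 5 (Fourier Test).** *Let $D$ be a configuration of size $p$, and let $\eta(\chi)=\sum_{z\in D-D}\eta_z\chi(z)$ be real-valued. Suppose that $\eta(\chi)>0$ whenever $\widehat D(\chi)=0$, and that $\eta(1)>p\,\eta_0$. Then $\rho(D)>p$.*

*Proof.* The characters form a compact torus, and $|\widehat D|^2$ is bounded away from zero on the closed set where $\eta\le0$. Hence, for small $\epsilon>0$, the function

$$
f=|\widehat D|^2+\epsilon\eta
$$

is nonnegative and has constant term $f_0=p+\epsilon\eta_0>0$. Its frequencies lie in $D-D$, and $f(1)=p^2+\epsilon\eta(1)>pf_0$.

Let $\phi:L(D)^t\to\Gamma$ be injective on $D^t$. Each character $\xi$ of $\Gamma$ pulls back to a tuple $(\chi^\xi_1,\dots,\chi^\xi_t)$ of characters of $L(D)$. Then

$$
\frac{f(1)^t}{|\Gamma|}\overset{(a)}{\le}\frac1{|\Gamma|}\sum_\xi\prod_{j=1}^tf(\chi^\xi_j)\overset{(b)}{=}\sum_{\substack{z\in(D-D)^t\\ \phi(z)=0}}\;\prod_{j=1}^tf_{z_j}\overset{(c)}{=}f_0^t .
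$$

Here (a) keeps only the trivial character, (b) is orthogonality of characters, and (c) uses the injectivity of $\phi$ on $D^t$. Thus $\rho(D)\ge f(1)/f_0>p$. ∎

**Lemma 6 (Seven Unit Vectors).** *If unit complex numbers $\chi_1,\dots,\chi_7$ satisfy $\sum_{i<j}\chi_i\chi_j=0$, then $|\sum_i\chi_i|^2<4.9$.*

*Proof.* Rotate so that $S=\sum_i\chi_i$ is real and nonnegative. Let $x_i$ and $y_i$ be the real and imaginary parts of $\chi_i$, and put $\sigma=\sum_iy_i^2$. The hypothesis says that $S^2=\sum_i\chi_i^2$. Taking real parts gives $S^2=7-2\sigma$.

Suppose that $S^2\ge4.9$, so that $\sigma\le1.05$. Since $\sum_iy_i=0$, the Cauchy–Schwarz inequality gives $y_i^2\le6(\sigma-y_i^2)$. Thus $y_i^2\le6\sigma/7$ for every $i$.

The function $\gamma(u)=1-\sqrt{1-u}$ is convex on $[0,1]$ and vanishes at 0. Therefore,

$$
\sum_{i=1}^7(1-|x_i|)=\sum_{i=1}^7\gamma(y_i^2)\overset{(a)}{\le}\gamma\Big(\frac{6\sigma}7\Big)+\gamma\Big(\frac\sigma7\Big)\overset{(b)}{\le}\frac{\gamma(0.9)+\gamma(0.15)}{1.05}\,\sigma\le0.73\,\sigma .
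$$

In (a), we maximize a convex function over the polytope $\{0\le u_i\le6\sigma/7,\ \sum_iu_i=\sigma\}$, so the maximum occurs at a vertex. In (b), we use convexity in $\sigma$.

Rounding each $x_i$ to $\pm1$ shows that $S$ is within $0.73\sigma<0.77$ of an odd integer. Since $2.2<S\le\sqrt7$, that integer is 3. Hence $7-2\sigma\ge(3-0.73\sigma)^2$, or equivalently,

$$
0.5329\,\sigma^2-2.38\,\sigma+2\le0 .
$$

The left side is decreasing on $[0,1.05]$ and exceeds $0.08$ at $\sigma=1.05$. This is a contradiction. ∎

**Lemma 7 (Difference Cover).** *For all large $h$, there is a set $U\subseteq\{0,1\}^{3h}$ with $|U|\le4\sqrt{3h}\,2^{5h/2}$ such that $U-U$ contains every vector in $\{-1,0,1\}^{3h}$ having at most $2h$ nonzero entries.*

*Proof.* Include each point of the cube in $U$ independently with probability $\delta=2\sqrt{3h}\,2^{-h/2}$.

A nonzero vector $z$ as in the statement is the difference of at least $2^h$ pairwise disjoint pairs of points. The probability that $z\notin U-U$ is therefore at most $(1-\delta^2)^{2^h}\le e^{-12h}$. By the union bound, all such $z$ are covered except with probability at most $3^{3h}e^{-12h}<1/2$.

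By Markov's inequality, $|U|\le2\delta\,2^{3h}$ with probability at least $1/2$. Both events thus hold for some $U$. This set is nonempty, so $0\in U-U$ as well. ∎

## VI. Conclusion

We showed that, for every offset-free graph, the metric dimension of its Cartesian powers is governed by a lattice packing rate, and that this rate can exceed the number of vertices. The same rate governs doubly resolving sets for all graphs. Mixed-radix time sharing converts packings into resolving sets, and a volume argument converts resolving sets back into packings. Both conjectures of [3] fail as a result.

Three questions remain. First, does $\beta(\mathbf M,n)/\psi(\mathbf M,n)$ tend to 1 for every matrix? By Proposition 2, a positive answer would make $K_6\setminus K_3$ a counterexample for the metric dimension as well. Second, is $\rho$ computable, and what is its value for the line graph of $K_7$? Third, what is the supremum of $\log\rho(E_{\mathbf M})/\log q$ over graphs? Our results place it in $(1.1,\,2]$.

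## Appendix: Auxiliary Results

*Proof of Lemma 1.* Suppose that $A-A\subseteq D-D$. A homomorphism that is injective on $D^t$ annihilates no nonzero element of $(D-D)^t$. It is therefore injective on $A^t$, which gives $N_t(D)\ge|A|^t$. Taking $A=D$ shows that $\rho(D)\ge|D|$.

For the upper bound, fix a basis of $L(D)$, and let $H$ bound the entries of the elements of $D-D$. Applying Lemma 4 to $(D-D)^t$ gives $N_t(D)\le2\max\{|D-D|^t,H\}$. Take $t$th roots and let $t\to\infty$. ∎

**Lemma 8 (Offset-Free Graphs).** *The distance matrix of a connected graph is offset-free if its row sums are equal, or if the graph is a partial cube.*

*Proof.* Suppose that $\sum_uw_u\mathbf m_u=\kappa\mathbf 1$ with $\sum_uw_u=0$. If every row has sum $\lambda$, then summing the entries gives $q\kappa=\lambda\sum_uw_u=0$. This case includes all vertex-transitive and distance-regular graphs.

For a partial cube, regard the vertices as binary vectors and put $\zeta=\sum_uw_uu$. The entry indexed by $v$ reads

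$$
\sum_j(1-2v_j)\zeta_j=\kappa .
$$

Multiplying by $w_v$ and summing over $v$ gives $-2\|\zeta\|^2=0$. Hence $\zeta=0$, and so $\kappa=0$. ∎
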